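# Albertson's conjecture: equality, stability and online list colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadhu recently proved Albertson's conjecture that χ(G) ≥ r implies cr(G) ≥ cr(K_r). We strengthen this in two directions. For every r ≥ 6 we improve the bound by the factor 1 + (r − ω(G))/(100r) when G has no K_r, so equality forces a copy of K_r. For all sufficiently large r we prove the conjecture with the chromatic number replaced by the list chromatic number, and even by the paint number. For large r we also determine the least crossing number of a K_r-free graph that needs r colours, in any of these senses: it is cr(K_{r−3} ∨ C₅).

## 1. Introduction

Graphs are finite and simple. We write cr, χ, ω and α for the crossing, chromatic, clique and independence numbers, ∨ for the join, and x₊ = max(x, 0).

**Previous results.** Albertson conjectured that χ(G) ≥ r implies cr(G) ≥ cr(K_r). The case r = 5 is the Four Colour Theorem. The conjecture was proved for r = 6 by Oporowski and Zhao [OZ], and then for r ≤ 12, 16, 18, 24 and 29 in [ACF], [BT], [Ac], [Cr] and [CM]. Fox, Pach and Suk [FPS] treated large r when G has at most (1.64 − o(1))r vertices. The best known result is Sadhu's computer-assisted proof for all r [Sa].

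That proof does not settle the equality case. For critical graphs on r + c vertices with c small, it gains O(c²r²) crossings over K_r, and none when c ≤ 5. We show that the true gain has order cr³. For r = 6, the equality case was settled in [OZ].

For list colouring, the analogous statement is false for r = 5 [Vo] and true for r = 6 [DLS]. For graphs on at most 2r − 1 vertices it follows from [Sa] and the Noel–Reed–Wu theorem [NRW]. I know of no earlier result that covers all graphs for large r.

**New results.** A graph is *r-critical* if it has chromatic number r and all its proper subgraphs are (r − 1)-colourable.

**Theorem 1.** Let r ≥ 6. Every r-critical graph G on n vertices satisfies
$$\operatorname{cr}(G)\ge\Bigl(1+\frac1{100}\min\Bigl\{1,\frac{n-r}{r}\Bigr\}\Bigr)\operatorname{cr}(K_r).\tag{1}$$
Every graph G with χ(G) ≥ r satisfies
$$\operatorname{cr}(G)\ge\Bigl(1+\frac{(r-\omega(G))_+}{100\,r}\Bigr)\operatorname{cr}(K_r).\tag{2}$$
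In particular, a graph with cr(G) ≤ cr(K_r) is (r − 1)-colourable unless it contains K_r.

The condition r ≥ 6 is necessary, as K₂ ∨ C₅ has χ = 5, ω = 4 and cr = 1.

The *paint number*, or online choice number, χ_P(G) is defined by a game. In each round Lister marks a nonempty set of uncoloured vertices, and Painter colours an independent subset of it. Then χ_P(G) is the least k such that Painter can colour every vertex by the k-th round in which it is marked. We have χ ≤ χ_ℓ ≤ χ_P, where χ_ℓ is the list chromatic number.

**Theorem 2.** There are ε > 0 and r₀ such that the following hold for r ≥ r₀.

1. If χ_P(G) ≥ r, then cr(G) ≥ (1 + ε(r − ω(G))₊/r) cr(K_r).
2. If χ_P(G) ≥ r and G contains no K_r, then
$$\operatorname{cr}(G)\ge \operatorname{cr}(K_{r-3}\vee C_5)=\operatorname{cr}(K_r)+r^3/8+O(r^2)>\operatorname{cr}(K_{r+1}).$$
The first inequality is strict unless G contains K_{r−3} ∨ C₅.
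3. If g → ∞ and g = o(r), the least crossing number of a graph with χ_P ≥ r and ω ≤ r − g is (1 + (4 + o(1))g/r) cr(K_r).

The same statements hold with χ_ℓ or χ in place of χ_P.

The constant r₀ comes from the regularity lemma. I do not prove the list version for 7 ≤ r < r₀.

**Methods.** We use neither Sadhu's theorem nor its computer certificate. We do use two ideas from [Sa]: deleting independent triples, and sampling separately inside and outside a maximum clique. We sharpen the first and combine the second with the recently proved Harary–Hill formula, which reduces the numerical work to two short tables. Near n = r we draw all of K_n along the edges of G. This is a form of Leighton's embedding method, related to the immersions in [FPS]. Theorem 2 follows from (1) and a general bound on the paint number in terms of random samples (Lemma 8).

## 2. Quoted results and notation

Write (x)_j = x(x − 1)⋯(x − j + 1). Optimal drawings are taken to be good, so each crossing involves four distinct vertices.

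**Crossing numbers.** The Harary–Hill formula was proved by OpenAI [OA]; see also the exposition [Ba]. It states that
$$\operatorname{cr}(K_n)=Z(n):=\tfrac14\lfloor\tfrac n2\rfloor\lfloor\tfrac{n-1}2\rfloor\lfloor\tfrac{n-2}2\rfloor\lfloor\tfrac{n-3}2\rfloor .$$
For n ≥ 4 we have
$$(n-2)^4-4(n-2)^2\le 64Z(n)\le (n-2)^4\le (n)_4.\tag{3}$$
A graph with n ≥ 3 vertices and m edges satisfies:

- **(C1)** cr ≥ m − 3(n − 2), by Euler's formula.
- **(C2)** cr ≥ 7m/3 − 25(n − 2)/3 [PRTT].
- **(C3)** cr ≥ 5m − 203(n − 2)/9 [BK]. Hence cr ≥ 5m − λ_n, where λ_n = ⌊203(n − 2)/9⌋.
- **(C4)** cr ≥ m³/(27.48n²) if m ≥ 7n [BK].

**Critical graphs.** Let G be r-critical, with r ≥ 4, n = r + c vertices and m edges. Its minimum degree is at least r − 1, so its *excess* X(G) = 2m − (r − 1)n is nonnegative.

- **(G1)** [Ga] G is a join of critical graphs with connected complements. Each factor other than K₁ has chromatic number k_i ≥ 3 and order k_i + c_i, where c_i ≥ k_i − 1. Also Σc_i = c, so c ≥ 2 if G ≠ K_r.
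- **(G2)** [Ga] X(G) ≥ c(r − c) − 2. (This is trivial for c ≥ r.)
- **(KS)** [KS]; see also [BT, §2]. If G ≠ K_r and G ∉ 𝓔_r, then X(G) ≥ 2r − 6.

A graph in 𝓔_r consists of two disjoint (r − 1)-cliques A = A₁ ⊔ A₂ and B = B₁ ⊔ B₂, and a vertex y with neighbourhood A₁ ∪ B₁. The four parts are nonempty and |A₂| + |B₂| ≤ r − 1. The edges between A and B are exactly all pairs between A₂ and B₂.

A maximal matching in the complement of G has at most c edges, since χ(G) = r. The unmatched vertices form a clique, so
$$c\ge r-\omega(G).\tag{4}$$
Thus (2) follows by applying (1) to an r-critical subgraph.

**Painting.** A minimal graph with χ_P ≥ r has minimum degree at least r − 1; see [KMZ, §2]. We also use:

- **(P)** [KMZ] If α(G) ≤ 3 and |G| ≤ 2χ(G), then χ_P(G) = χ(G).

Throughout, **R = r − 2**, so 64Z(r) ≤ R⁴.

## 3. Nearly complete graphs

**Lemma 3.** Fix an optimal drawing of a graph G with n vertices and f non-edges. Suppose each non-edge uv is assigned a set of at least q common neighbours, called its hubs. Independently for each uv, choose a uniformly random hub x and take the path uxv. Let μ_e be the expected number of chosen paths containing the edge e. Then
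$$Z(n)\le\sum_{\{e,e'\}\text{ crossing}}(1+\mu_e)(1+\mu_{e'})+fn+\frac{f(f-1)}q .$$
If every hub is adjacent to all other vertices, fn can be replaced by f(n − 3)/2.

*Proof.* Draw each missing edge close to its path, keeping strands along the same edge parallel. If L_e paths use e, then a crossing of e and e′ becomes (1 + L_e)(1 + L_{e′}) crossings. No path uses both edges, so independence gives 𝔼[L_e L_{e′}] ≤ μ_e μ_{e′}.

Near a hub x, join the two strands of each passing path by a circular arc around x, using distinct radii. Each arc crosses fewer than n curves ending at x. Two paths passing x cross at most twice there. Any two paths share a hub with probability at most 1/q. Taking expectations proves the inequality.

If all hubs are universal, only original edges end at x. Run the path on the side of uxv containing at most (n − 3)/2 of the other edges at x. ∎

**Lemma 4.** Inequality (1) holds if r ≥ 13 and 2 ≤ c ≤ R/4, where c = n − r.

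*Proof.* By (G1), k_i ≤ 3c_i/2. So G has q ≥ r − 3c/2 ≥ 5R/8 universal vertices, which we use as hubs. Put x = c/R. The complement has maximum degree at most c, so μ_e ≤ c/q ≤ 1.6x. By (G2), f ≤ c² + 1 ≤ 5c²/4. Since R ≥ 11,
$$64f\Bigl(\frac{n-3}2+\frac{f-1}q\Bigr)\le 80c^2\Bigl(\frac{5R}8+\frac R{10}\Bigr)\le 5.3x^2R^4 .$$
By (3) and c ≥ 2, we have 64Z(n) ≥ R⁴(1 + x)²(1 + 2x). For x ≤ 1/4, Lemma 3 now gives
$$\frac{64\operatorname{cr}(G)}{R^4}\ge\frac{(1+x)^2(1+2x)-5.3x^2}{(1+1.6x)^2}\ge\frac{1+3.9x}{1+3.84x}\ge1+\frac x{40}.\qquad∎$$

**Lemma 5.** There is an absolute constant C with the following property. Suppose G has n = r + c vertices, with 0 ≤ c ≤ r/10, and its complement has maximum degree and matching number at most c. Then
$$\operatorname{cr}(G)\ge Z(r)+cr^3/16-Cc^2r^2 .$$

*Proof.* Assume c ≥ 1. Some 2c vertices cover all non-edges, so f ≤ 2c². Use all common neighbours as hubs, with q = n − 2c.

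Let d̄(u) be the degree of u in the complement, and let y_u count the crossings on edges at u. Then μ_{ux} ≤ (d̄(u) + d̄(x))/q ≤ 1. Lemma 3 gives
$$Z(n)\le \operatorname{cr}(G)+\frac2q\sum_u\bar d(u)y_u+O(c^2r).$$
Deleting any 4c vertices leaves a copy of K_{n−6c}. So at most Z(n) − Z(n − 6c) = O(cr³) crossings involve those vertices, and the 4c largest values y_u have sum O(cr³).

Since d̄(u) ≤ c and Σd̄(u) ≤ 4c², it follows that Σd̄(u)y_u = O(c²r³). Finally, Z(n) = Z(r) + cr³/16 + O(c²r²). ∎

## 4. Edge bounds

**Lemma 6.** Let H be s-critical on s + c vertices, with α(H) ≤ 2 and ω(H) ≤ s − 1 − j for an integer j ≥ 0. Then j + 2 ≤ c ≤ s − 1 and
$$X(H)\ge c(s-c)-2+2j(c-2).\tag{5}$$
If j ≥ 1, then c ≥ j + 3.

*Proof.* Deleting a vertex from a factor in (G1) leaves a (k_i − 1)-colourable graph, whose colour classes have size at most two. Hence c_i = k_i − 1, and there are s − c ≥ 1 factors in total.

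Let F_i be the complement of a nontrivial factor. It has 2c_i + 1 vertices and is triangle-free. It is not bipartite, since otherwise the factor would properly contain K_{k_i}. Put a_i = α(F_i) ≥ 2. Then
$$1\le p:=\sum_i(a_i-1)=\omega(H)-(s-c)\le c-1-j,$$
so c ≥ j + 2. If p = 1, there is just one F_i, and it has at most five vertices by Ramsey's theorem. In that case c = 2 and j = 0. Therefore j ≥ 1 implies c ≥ j + 3.

All degrees in F_i are at most a_i. Every vertex has at most two neighbours on a shortest odd cycle. So five vertices of that cycle have total degree at most 2(2c_i + 1), and
$$2e(F_i)\le(2c_i-4)a_i+4c_i+2=(2c_i-4)(a_i-1)+6c_i-2 .$$
Summing gives 2e(H̄) ≤ (2c − 4)(c − 1 − j) + 6c − 2. Substituting in X(H) = (s + c)c − 2e(H̄) proves (5). ∎

The next lemma sharpens lower-order terms in the edge bounds of [Sa].

**Lemma 7.** Let G ∉ 𝓔_r be r-critical on n vertices, and let w ≥ 3 be an integer with ω(G) ≤ w < r. Put g = r − w, S = w + 1 and D = 3r − n. Then:

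- **(a)** X(G) ≥ Dr − S² − (D − S)² − 4.
- **(b)** X(G) ≥ (D − 4)g, provided D ≤ 2w.

*Proof.* For a critical graph H put D(H) = 3χ(H) − |H|.

*One step.* Let H be (s + 1)-critical with an independent triple T. Choose an s-critical graph J ⊆ H − T. Put U = V(H) ∖ V(J) and |U| = 3 + e, so D(J) = D(H) + e.

All degrees in H are at least s. Hence the number b of edges between U and V(J) is at least 3(s − e) + e(s − e − 2)₊. Also 2e(H) ≥ 2e(J) + s|U| + b and |J| = 3s − D(H) − e. Therefore
$$X(H)\ge X(J)-|J|+b\ge X(J)+D(H)-2e+e(s-e-2)_+ .$$

*Several steps.* Suppose such steps lead from G to an s-critical graph H on s + c vertices. Let E be the sum of the values e. Summing the last inequality gives
$$X(G)\ge D(r-s)-2E+E(s-E-2)_++X(H),\qquad E+c=2s-D.\tag{6}$$
Put h = 2S − D.

*Proof of (a).* Stop as soon as s = S or α(H) ≤ 2, and put j = s − S. Then (5) holds and c ≥ j + 2. This follows from (G1) and (G2) if j = 0, and from Lemma 6 otherwise. Using E + c = h + 2j, we obtain
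$$\begin{aligned}X(G)-D(g-1)&\ge-Dj+E(s-E-4)+c(s-c)-2+2j(c-2)\\&=h(S-h)+2E(c-j-2)+2(j-1)^2-4 .\end{aligned}$$
Thus X(G) ≥ D(g − 1) + h(S − h) − 4, which is (a).

*Proof of (b).* If g = 1, or if g = 2 and D ≤ S, use (KS). If g ≥ 2 and S < D ≤ 2S − 2, then 2 ≤ h ≤ S − 1, and (a) gives
$$X(G)\ge Dg+(h-2)(S-1-h)-6\ge(D-4)g.$$

It remains to treat g ≥ 3 and D ≤ S. Now stop as soon as s = S + 1 or α(H) ≤ 2, so that j = s − S ≥ 1. By (6),
$$X(G)\ge Dg-(j-1)S-4s+X(H)+2c .$$
It suffices to show that X(H) + 2c ≥ 4s + (j − 1)S − 12.

If j ≥ 2, Lemma 6 gives j + 3 ≤ c ≤ s − 1 and
$$X(H)+2c\ge c(s+2+2j-c)-2-4j\ge(j+3)s+(j-1)^2-6,$$
which is enough.

Let j = 1, so ω(H) ≤ s − 2. We claim c ≥ 4. Otherwise H has a single nontrivial factor, with k₁ ≤ 4 and at most seven vertices. If k₁ = 4, this factor contains a triangle: if not, deleting the independent neighbourhood of a vertex leaves a triangle-free graph on at most four vertices, which gives a 3-colouring. So for both k₁ = 3 and k₁ = 4 we get ω(H) ≥ s − 1, a contradiction.

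For 4 ≤ c ≤ s − 2, (G2) gives X(H) + 2c ≥ 4s − 10. For c ≥ s − 2, (KS) gives the same bound, since every member of 𝓔_s contains K_{s−1}. ∎

## 5. Proof of Theorem 1

Let G ≠ K_r be r-critical, with n = r + c vertices and m edges. Outside the range of Lemma 4, we prove that cr(G) ≥ 1.01Z(r).

### 5.1 Small and exceptional cases

For r = 6, …, 14, the values of Z(r) are 3, 9, 18, 36, 60, 100, 150, 225, 315.

Oporowski and Zhao [OZ] proved that K₆-free graphs with cr ≤ 3 are 5-colourable. This settles r = 6.

Suppose G ∈ 𝓔_r.

- If r ≥ 10, then cr(G) ≥ 2Z(r − 1) ≥ 1.2Z(r).
- If r = 8 or 9, then (G2) and (C2) give cr(G) ≥ 20 or 40, respectively.
- Let r = 7 and |A₂| ≤ |B₂|. If |A₂| = 3, then m = 45 and (C1) gives 12. Otherwise join y to the vertices of A₂ by internally disjoint paths of the form y–B₁–B₂–A₂. This gives a subdivision of K₇ using at most two edges inside B. The other edges inside B, at least 13 in number, form a nonplanar graph. So cr(G) ≥ 10.

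From now on G ∉ 𝓔_r, so m ≥ (r − 1)n/2 + r − 3 by (KS).

- For r = 7, (C1) gives cr(G) ≥ 10.
- For r = 8, adding one quarter of (C1) to three quarters of (C2) gives 24.
- For r = 9, (C2) gives n + 92/3 > 41.
- For r = 10, (C2) gives 13n/6 + 33 > 61 if n ≥ 13, and (C3) gives 80 if n = 12.
- For r = 11 and 12, the bound from (C3) increases with n. At n = r + 2 it exceeds 116 and 159, respectively.
- For r = 13 and 14, Lemma 4 leaves n ≥ 16 and n ≥ 18. The bound from (G2) and (C3) is concave in n. For r = 13 it exceeds 234 at n = 16 and 24. For r = 14 it exceeds 319 at n = 18 and 26. At n = 2r − 2 it equals the bound from (KS) and (C3), which increases with n.

We may now assume R ≥ 13 and n ≥ 1.25R + 2. If n ≥ 3.5R + 4, then (C4) gives 64cr(G) ≥ 8(r − 1)³n/27.48 > 1.01R⁴. So assume also n ≤ 3.5R + 4.

We use the following principle, which holds because the product in question is log-concave.

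**(∗)** If a product of positive affine functions and one concave function is at least λ > 0 at both ends of an interval, then it is at least λ throughout the interval.

### 5.2 Uniform samples

Suppose X(G) ≥ X₀. Averaging (C3) over the s-vertex subdrawings of an optimal drawing gives
$$\frac{64\operatorname{cr}(G)}{R^4}\ge\Phi:=\frac{(n-2)(n-3)}{R^4}\Bigl[A_s\bigl((r-1)n+X_0\bigr)-B_s\,n(n-1)\Bigr],$$
where A_s = 160/((s − 2)(s − 3)) and B_s = 64λ_s/(s)₄.

Put γ = (r − ω(G))/R and D = 3r − n. Besides (G2) and (KS), we use
$$Q_\theta=Dr-S_\theta^2-(D-S_\theta)^2-4,\qquad L_\theta=(D-4)\theta R-2,$$
where S_θ = (1 − θ)R + 3. In the rows of Table 1 where they occur, these are lower bounds for X(G) **provided γ ≥ θ**. To see this, apply Lemma 7 with w = ⌊r − θR⌋. In those rows 4 ≤ D ≤ 2w, and S² + (D − S)² increases for S ≥ D/2.

**Table 1.**

| R | n from | n to | X₀ | s | Φ ≥ |
|---|---|---|---|---|---|
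| ≥ 13 | 1.25R+2 | 1.3R+2 | (G2) | 12 | 1.033 |
| ≥ 13 | 1.3R+2 | 1.5R+2 | (G2) | 13 | 1.044 |
| ≥ 13 | 1.5R+2 | 1.75R+4 | (G2) | 18 | 1.013 |
| ≥ 13 | 2.9R+4 | 3.5R+4 | (KS) | 38 | 1.022 |
| 13–19 | 1.75R+4 | 2R+2 | (G2) | 25 | 1.014 |
| 13–19 | 2R+2 | 2.4R+4 | (KS) | 25 | 1.014 |
| 13–19 | 2.4R+4 | 2.9R+4 | (KS) | 34 | 1.120 |
| ≥ 20 | 1.75R+4 | 1.9R+4 | Q, θ = 0.06 | 23 | 1.018 |
| ≥ 20 | 1.9R+4 | 2R+4 | Q, θ = 0.10 | 23 | 1.042 |
| ≥ 20 | 2R+4 | 2.1R+4 | Q, θ = 0.14 | 25 | 1.026 |
| ≥ 20 | 2.1R+4 | 2.2R+4 | L, θ = 0.17 | 25 | 1.017 |
| ≥ 20 | 2.2R+4 | 2.4R+4 | L, θ = 0.18 | 27 | 1.014 |
| ≥ 20 | 2.4R+4 | 2.6R+4 | L, θ = 0.18 | 30 | 1.016 |
| ≥ 20 | 2.6R+4 | 2.9R+4 | L, θ = 0.18 | 34 | 1.018 |

In every row s ≤ n. Each row is verified by four evaluations, for the following reason.

For fixed R, the bracket in Φ is concave in n. By (∗), it suffices to check the two endpoints n = ρR + ν, where ν ∈ {2, 4}.

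At such an endpoint, the bracket divided by R² is a quadratic in z = 1/R. Its leading coefficient is A_s(ν + ξ) − B_sν(ν − 1), where ξ ∈ {−2, −10} is the constant term of X₀ as a polynomial in R. This coefficient is negative, because B_s > A_s/6 for every s used. By (∗) again, it suffices to check the two extreme values of z, with z = 0 standing for R = ∞.

The last column is a lower bound for these four values. For example, the least value in the third row occurs at ρ = 1.75 and z = 0. It equals 1.75²(⅔ · 1.9375 − (16/51) · 1.75²) = 1.0133….

### 5.3 Samples adapted to a maximum clique

The cases not settled by Table 1 have R ≥ 20 and n = ρR + 4 with 1.75 ≤ ρ ≤ 2.9. Moreover, γ is smaller than the θ of the relevant row. Put
$$W=1-\gamma,\qquad w=\omega(G)=WR+2,\qquad t=n-w=\tau R+2,$$
so that τ = ρ − 1 + γ. Then γ < 0.18 and 0.75 ≤ τ ≤ 2.08.

If γ is at least 0.06, 0.10, 0.14 or 0.17, then ρ exceeds 1.9, 2, 2.1 or 2.2, respectively. Hence τ exceeds 0.96, 1.10, 1.24 or 1.37. So some row of Table 2 has τ₀ ≤ τ ≤ τ₁ and 0 ≤ γ ≤ θ. The function Ψ in its last column is defined below.

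**Table 2.**

| τ₀ | τ₁ | θ | u | v | Ψ ≥ |
|---|---|---|---|---|---|
| 0.75 | 0.96 | 0.06 | 12 | 8 | 1.044 |
| 0.96 | 1.10 | 0.10 | 13 | 8 | 1.035 |
| 1.10 | 1.24 | 0.14 | 16 | 9 | 1.017 |
| 1.24 | 1.37 | 0.17 | 18 | 9 | 1.014 |
| 1.37 | 1.64 | 0.18 | 19 | 8 | 1.019 |
| 1.64 | 2.08 | 0.18 | 24 | 8 | 1.038 |

Fix a maximum clique and an optimal drawing. Choose v vertices inside the clique and u outside it, uniformly and independently. In every row we have u ≤ t, v ≤ w, τ₁/(1 − θ) ≤ (u − 3)/v and τ₀/1.05 ≥ (u − 1)/(2v). Since w ≤ R + 1 ≤ 1.05R, it follows that
$$\frac{u-1}{2(t-1)}\le\frac vw\le\frac{u-3}{t-3}\le\frac{u-1}{t-1}.\tag{7}$$

*Edges.* An edge outside the clique survives with probability p = (u)₂/(t)₂. An edge leaving the clique survives with probability p′ = uv/(tw). By (7), p/2 ≤ p′ ≤ p.

Write X(G) = X_in + X_out, splitting the sum Σ(deg − r + 1) between the clique and the other vertices. Exactly w(r − w) + X_in edges leave the clique, and the outside degrees sum to (r − 1)t + X_out. By Lemma 7(b),
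$$w(r-w)+X(G)\ge(r-w)(w+D-4)=\beta R^2,\qquad\text{where }\beta:=\gamma(3-\tau).$$
The expected number of sampled edges is therefore at least
$$M=\binom v2+\frac p2(r-1)t+\Bigl(p'-\frac p2\Bigr)\beta R^2 .$$

*Crossings.* A crossing with j endpoints outside the clique survives with probability P_j = (u)_j(v)_{4−j}/((t)_j(w)_{4−j}). By (7),
$$\frac{P_{j+1}}{P_j}=\frac{u-j}{t-j}\cdot\frac{w-3+j}{v-3+j}\ge\frac{u-3}{t-3}\cdot\frac wv\ge1 .$$
At least Z(w) crossings lie inside the clique, and P₀Z(w) ≤ (v)₄/64 by (3). Applying (C3) to the sample gives
$$5M-\lambda_{u+v}\le P_4\bigl(\operatorname{cr}(G)-Z(w)\bigr)+(v)_4/64 .$$
Define
$$a=\frac{160}{(u-2)_2},\qquad b=\frac{320v}{(u-1)_3},\qquad K=\frac{64\lambda_{u+v}-160(v)_2+(v)_4}{(u)_4}.$$
The last inequality rearranges to
$$64\operatorname{cr}(G)\ge64Z(w)+(t-2)(t-3)\Bigl[a\bigl((r-1)t-\beta R^2\bigr)+b\beta R^2\,\frac{t-1}w-Kt(t-1)\Bigr].$$

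Put z = 1/R ≤ 1/20. We make three simplifications.

- By (3), 64Z(w)/R⁴ ≥ W⁴ − 0.01.
- We have (t − 1)/w = (τ + z)/(W + 2z) ≥ τ(1 − 2z)/W, because W ≥ 0.82 > 2τγ.
- In every row a > K, so we may drop a term 2(a − K)z² from the bracket after dividing it by R².

This yields
$$\frac{64\operatorname{cr}(G)}{R^4}\ge\Psi:=W^4-0.01+\tau(\tau-z)\Bigl[a\bigl(\tau+(\tau+2)z-\beta\bigr)+\frac{b\tau\beta(1-2z)}W-K\tau(\tau+3z)\Bigr].$$

For fixed γ, the bracket is concave in τ and affine in z. By (∗), it suffices to consider τ ∈ {τ₀, τ₁} and z ∈ {0, 1/20}. At each of these four points Ψ is convex in γ. So for 0 ≤ γ ≤ θ,
$$\Psi(\gamma)\ge\Psi(\theta)-\theta\,\Psi'(\theta)_+,\qquad \Psi'=-4W^3+\tau(\tau-z)(3-\tau)\Bigl(\frac{b\tau(1-2z)}{W^2}-a\Bigr).$$
The last column of Table 2 is a lower bound for the four values of Ψ(θ) − θΨ′(θ)₊. The derivative Ψ′(θ) is positive only in the fifth row at (τ, z) = (1.64, 0), where Ψ(θ) > 1.10 and Ψ′(θ) < 0.31.

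All entries exceed 1.01. This proves Theorem 1. ∎

## 6. From colouring to painting

**Lemma 8.** Fix an integer h ≥ 1 and ζ > 0. If G has n vertices, n is sufficiently large, and Y is a uniformly random set of h vertices, then
$$\chi_P(G)\le\frac nh\,\mathbb E\,\chi(G[Y])+\zeta n .$$

*Proof.* We use Szemerédi's regularity lemma and the standard embedding lemma [KoS]. The random allocation of rounds below adapts Alon's random allocation of colours [Al].

Choose constants η ≪ 1/ℓ ≪ δ ≪ ζ, 1/h, with ℓ an integer. Take an η-regular partition of the complement of G. It has clusters V₁, …, V_M of equal size L and an exceptional set of at most ηn vertices. Here M ≥ 1/η is bounded in terms of η.

*Step 1: grouping the clusters.* Define a graph Γ on [M], in which i and j are nonadjacent exactly when (V_i, V_j) is η-regular with density at least δ in the complement of G.

With probability 1 − O(h²δ), the vertices of Y lie in distinct clusters, and any two of them whose clusters are adjacent in Γ are adjacent in G. So a uniformly random h-set I ⊆ [M] satisfies
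$$\mathbb E\chi(\Gamma[I])\le\mathbb E\chi(G[Y])+O(h^3\delta).$$
Partition [M] randomly into h-sets and fewer than h singletons, and colour each piece optimally. Some outcome partitions [M] into p independent sets of Γ, each of size at most h, where
$$pL\le\frac nh\,\mathbb E\chi(G[Y])+O(h^2\delta n).$$

*Step 2: blocks.* Consider one of these p sets. A *block* consists of one ℓ-vertex *part* from each of its clusters, with no edge of G between different parts. By the embedding lemma, we can remove disjoint blocks until fewer than δL vertices remain in each cluster. Doing this for all p sets gives b ≤ pL/ℓ blocks and at most 2δn leftover vertices.

*Step 3: Painter's strategy.* Put k = ⌈(1 + δ)bℓ⌉. Leftover vertices are called *urgent* from the start.

- If an urgent vertex is marked, Painter colours one marked urgent vertex.
- Otherwise the round is *ordinary*. Painter chooses a uniformly random block and colours one marked vertex from each of its parts that contains one. These vertices are independent.

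A vertex becomes urgent once it has been marked in k ordinary rounds without being coloured. Play continues until every vertex is coloured.

Fix a deterministic strategy for Lister. A block vertex can survive at most ℓ − 1 ordinary rounds in which it is marked and its block is chosen. By Chebyshev's inequality, it becomes urgent with probability at most
$$\mathbb P\bigl(\mathrm{Bin}(k,1/b)<\ell\bigr)\le\frac{1+\delta}{\delta^2\ell}\le\delta .$$
So with positive probability at most 3δn vertices are ever urgent. In that case at most 3δn rounds are not ordinary, and every vertex is marked at most k + 3δn times.

Thus Lister has no strategy forcing more marks than this. The game is finite and has perfect information, so Painter has a strategy guaranteeing the bound. Therefore χ_P(G) ≤ k + 3δn ≤ pL + 4δn + 1, which proves the lemma. ∎

**Lemma 9.** For every ε₀ > 0 there is η > 0 such that the following holds for large r. If G has n ≥ (1 + ε₀)r vertices, minimum degree at least r − 1, and χ_P(G) ≥ r, then cr(G) ≥ (1 + η)Z(r).

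*Proof.* Otherwise there is a sequence of such graphs with r → ∞ and cr(G) ≤ (1 + o(1))r⁴/64. By (C4), eventually n ≤ 4r. Pass to a subsequence with r/n → a, where 1/4 ≤ a < 1.

Let F be the subgraph induced by h random vertices, and put σ = χ(F)/h. Let h → ∞ slowly enough that Lemma 8 gives 𝔼σ ≥ a − o(1). Sampling an optimal drawing of G gives
$$\mathbb E\bigl[64\operatorname{cr}(F)/h^4\bigr]\le a^4+o(1).$$

Choose a χ(F)-critical subgraph J of F. Put κ = (|J| − χ(F))/h and μ = (e(F) − e(J))/h². We have cr(F) ≥ cr(J) + cr(F − E(J)). Applying (1) to the first term and (C4) to the second gives
$$64\operatorname{cr}(F)/h^4\ge\sigma^4+\frac{\sigma^3\min\{\sigma,\kappa\}}{100}+\mu^3-O(1/h).$$
The error term also covers the cases χ(F) ≤ 5 and μ < 7/h.

For σ ≥ 0 we have σ⁴ ≥ a⁴ + 4a³(σ − a) + 3a²(σ − a)². Taking expectations therefore shows that σ → a, κ → 0 and μ → 0 in probability.

Since e(F)/h² ≤ (σ + κ)²/2 + μ, we get 𝔼e(F)/h² ≤ a²/2 + o(1). But the minimum degree of G gives 𝔼e(F)/h² ≥ a/2 − o(1). This contradicts 0 < a < 1. ∎

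## 7. Proof of Theorem 2

Let H ⊆ G be minimal with χ_P(H) ≥ r, and write |H| = r + c. Then H has minimum degree at least r − 1, so its complement has maximum degree at most c.

Suppose the complement has a matching with ν edges. Then H lies in a complete multipartite graph with r + c − ν parts, each of size at most two. By (P), r ≤ r + c − ν, so ν ≤ c. As in (4), we obtain c ≥ r − ω(G).

Choose ε₀ ≤ 1/10 so small that cr³/16 − Cc²r² is increasing in c, and at least cr³/32, on [0, ε₀r]. Lemmas 5 and 9 give
$$\operatorname{cr}(H)-Z(r)\ge\begin{cases}cr^3/16-Cc^2r^2,&c\le\varepsilon_0r,\\ \eta Z(r),&c\ge\varepsilon_0r.\end{cases}\tag{8}$$
Together with c ≥ r − ω(G), this proves part 1 and the lower bound in part 3.

*Part 2.* The graph K_{r−3} ∨ C₅ is r-chromatic, K_r-free and contained in K_{r+2}. By Lemma 5, its crossing number is Z(r) + r³/8 + O(r²). This exceeds Z(r + 1) = Z(r) + r³/16 + O(r²).

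If c ≥ 3, then (8) gives cr(H) ≥ Z(r) + 3r³/16 − O(r²), which is strictly larger still.

Suppose c ≤ 2, so α(H) ≤ 3. If χ(H) ≤ r − 1, add edges until the chromatic number is exactly r − 1. Then (P) contradicts χ_P(H) ≥ r. So H contains a non-complete r-critical graph on at most r + 2 vertices. By (G1), this graph is K_{r−3} ∨ C₅.

*Upper bound in part 3.* There are triangle-free graphs on N vertices with independence number o(N) [Er]. So for some k = (1 + o(1))g there is a triangle-free graph on 2k vertices with independence number at most k − g. Join its complement to K_{r−k}. The resulting graph has χ ≥ r, ω ≤ r − g and r + k vertices. Its crossing number is at most Z(r + k) = (1 + (4 + o(1))g/r)Z(r).

Both constructions have χ ≥ r, and χ ≤ χ_ℓ ≤ χ_P. Hence all three statements also hold for χ_ℓ and χ. ∎

## References

- [Ac] E. Ackerman, On topological graphs with at most four crossings per edge, *Comput. Geom.* 85 (2019), 101574.
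- [ACF] M. O. Albertson, D. W. Cranston, J. Fox, Crossings, colorings, and cliques, *Electron. J. Combin.* 16 (2009), R45.
- [Al] N. Alon, Choice numbers of graphs: a probabilistic approach, *Combin. Probab. Comput.* 1 (1992), 107–114.
- [Ba] M. Balko, Proof of the Harary–Hill conjecture: an exposition, arXiv:2610.34444.
- [BK] A. Büngener, M. Kaufmann, Improving the Crossing Lemma by characterizing dense 2-planar and 3-planar graphs, *J. Graph Algorithms Appl.* 29(3) (2026), 143–174.
- [BT] J. Barát, G. Tóth, Towards the Albertson conjecture, *Electron. J. Combin.* 17 (2010), R73.
- [CM] S. Cao, S. S. Mehat, Albertson's Conjecture for chromatic numbers at most 29, arXiv:2609.04771.
- [Cr] D. W. Cranston, Progress on Albertson's Conjecture, arXiv:2512.08020.
- [DLS] Z. Dvořák, B. Lidický, R. Škrekovski, Graphs with two crossings are 5-choosable, *SIAM J. Discrete Math.* 25 (2011), 1746–1753.
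- [Er] P. Erdős, Graph theory and probability, *Canad. J. Math.* 11 (1959), 34–38.
- [FPS] J. Fox, J. Pach, A. Suk, Immersions and Albertson's conjecture, SoCG 2025; expanded version arXiv:2510.05893.
- [Ga] T. Gallai, Kritische Graphen II, *Publ. Math. Inst. Hungar. Acad. Sci.* 8 (1963), 373–395.
- [KMZ] J. Kozik, P. Micek, X. Zhu, Towards on-line Ohba's conjecture, arXiv:1111.5458.
- [KoS] J. Komlós, M. Simonovits, Szemerédi's regularity lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2 (1996), 295–352.
- [KS] A. V. Kostochka, M. Stiebitz, Excess in colour-critical graphs, *Bolyai Soc. Math. Stud.* 7 (1999), 87–99.
- [NRW] J. A. Noel, B. A. Reed, H. Wu, A proof of a conjecture of Ohba, *J. Graph Theory* 79 (2015), 86–102.
- [OA] OpenAI, The crossing number of complete graphs, preprint (2026), github.com/openai/math.
- [OZ] B. Oporowski, D. Zhao, Coloring graphs with crossings, *Discrete Math.* 309 (2009), 2948–2951.
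- [PRTT] J. Pach, R. Radoičić, G. Tardos, G. Tóth, Improving the crossing lemma by finding more crossings in sparse graphs, *Discrete Comput. Geom.* 36 (2006), 527–552.
- [Sa] A. Sadhu, A Proof of Albertson's Conjecture, arXiv:2609.01682.
- [Vo] M. Voigt, List colourings of planar graphs, *Discrete Math.* 120 (1993), 215–219.
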